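\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Waff}{W_{\aff}}
\newcommand{\Daff}{\Delta_{\aff}}
\newcommand{\Wfin}{W_{\circ}}
\newcommand{\basealcove}{\mathfrak{A}_{\circ}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem*{defn}{Definition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A trace argument for non-translations]{A Trace Argument for Conjugacy Classes of Non-Translations in Affine Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Wt$ be an Iwahori-Weyl group and let $w \in \Wt$ be an element that does not act by a translation. A theorem of Rostami says that some sequence of length-preserving conjugations by simple reflections takes $w$ to an element whose length is increased by one further such conjugation. I give a short proof by linear algebra. In barycentric coordinates on the base alcove, the off-diagonal entries of a non-translation have positive sum, and conjugation by a simple reflection negates the off-diagonal entries in one row. The theorem follows by adding up the matrices of the elements that can be reached from $w$ without changing length.
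\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An \emph{affine Weyl group} is generated by the reflections in the walls of an alcove, and these \emph{simple reflections} give it a length function $\ell$. The \emph{Iwahori-Weyl group} of a reductive group over a non-archimedean local field is obtained from an affine Weyl group by adjoining elements of length zero. It indexes the standard basis of the \emph{Iwahori-Hecke algebra}. The coefficients of a central element of that algebra satisfy linear relations which depend on how $\ell(svs)$ compares with $\ell(v)$ for simple reflections $s$, so it is useful to know when such conjugations can make an element longer.

They cannot lengthen a translation, because all its conjugates have the same length. Rostami proved in \cite{Ros} that every other element can be lengthened, possibly after some conjugations that keep the length fixed. His proof treats dominant, anti-dominant and intermediate positions of the alcove separately, and its main step is an induction along a pair of infinite galleries.

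Marquis and Raum \cite{MR} extended the result to all infinite irreducible Coxeter groups. For affine Weyl groups, \S4 of their article is the simplest earlier proof that I know. It uses the displacement function $x \mapsto d(x,wx)$, a tool which goes back in this subject to He and Nie \cite{HN}, and it has three steps. First, a change in length across a wall is compared with the change in displacement (Proposition 4.4). Second, displacement is maximized over a set of conjugates of equal length, and a convexity argument shows that if none of these can be lengthened then the whole conjugacy class has constant length (Lemma 2.5 and Theorem 4.5). Third, the elements with finite conjugacy class are identified (Lemma 4.6). Chen \cite{Che} adapted this method to conjugation by a parabolic subgroup.

In this paper, I prove Rostami's theorem by computing one trace and cancelling terms in one finite sum. The argument needs no galleries, displacement function, maximum principle or induction, and it applies directly to all Iwahori-Weyl groups. Like \cite{MR}, it starts from the finiteness of the set of elements reached by length-preserving conjugations. The matrices that I use are those of the usual reflection representation. The new step, as far as I know, is to sum them over that finite set.

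\subsection{Statement of results}

\begin{center}
\emph{The notation is explained in \S\ref{Snotation}.}
\end{center}

Let $\Wt = \Waff \rtimes \Omega = \Lambda \rtimes \Wfin$ be the Iwahori-Weyl group of a connected reductive group over a non-archimedean local field. Here $\Waff$ is an affine Weyl group with simple reflections $\Daff$, the group $\Wfin$ is its finite Weyl group, and $\Lambda$ consists of the elements that act by translations.

\begin{maintheorem}[Rostami]
Let $w \in \Wt \setminus \Lambda$.

There are $n \geq 0$ and $s_1, \ldots, s_n, s \in \Daff$ such that, with $w_0 = w$, $w_i = s_i w_{i-1} s_i$ and $w' = w_n$,
\begin{itemize}
\item every $w_i$ has length $\ell(w)$,
\item $\ell(sw') > \ell(w')$ and $\ell(w's) > \ell(w')$, and
\item $sw's \neq w'$.
\end{itemize}
\end{maintheorem}

\begin{remark}
The opposite problem, of reaching an element of minimal length without ever increasing length, was solved by Geck and Pfeiffer \cite{GP} for finite Weyl groups and by He and Nie \cite{HN} for extended affine Weyl groups. Neither result is used here.
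\end{remark}

For $L \in \N$ and $\tau \in \Omega$, let $Z_{L,\tau}$ be the space of central elements of the Iwahori-Hecke algebra whose support lies in $\{ v \in \Waff\tau : \ell(v) \leq L \}$. Let $N_{L,\tau}$ be the number of $\Wfin$-conjugacy classes of $\Lambda$ contained in that set. The application given in \cite{Ros} is the following bound.

\begin{corollary}
$\dim_{\C} Z_{L,\tau} \leq N_{L,\tau}$.
\end{corollary}

\subsection{Outline of paper}

In \S\ref{Snotation}, I fix notation and state two textbook facts about length. In \S\ref{Slemmas}, I attach a matrix to each element of $\Wt$ and prove two lemmas about its off-diagonal entries. In \S\ref{Sproof}, I prove the Main Theorem. The last two sections are not needed for the proof: \S\ref{Shecke} recalls how the Corollary follows, and \S\ref{Sexample} contains an example.

\section{Notation and Setup} \label{Snotation}

\subsection{Root systems and affine Weyl groups}

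Let $\Sigma$ be a reduced root system, possibly reducible, whose roots are linear functionals on a finite-dimensional real vector space $\cV$. Write
\[
\cV = \cA_0 \oplus \cA_1 \oplus \cdots \oplus \cA_k,
\]
where $\cA_0$ is the common kernel of the roots and $\cA_1, \ldots, \cA_k$ are spanned by the coroots of the irreducible components. The finite Weyl group $\Wfin$ preserves each summand and fixes $\cA_0$ pointwise. The affine Weyl group $\Waff$ acts on $\cV$, and its base alcove is a product
\[
\basealcove = \cA_0 \times \mathfrak{A}_1 \times \cdots \times \mathfrak{A}_k
\]
with $\mathfrak{A}_i$ an open simplex in $\cA_i$ (see Ch.~VI \S2 of \cite{Bou}). The finite set $\Daff$ consists of the reflections in the walls of $\basealcove$, and $H_s$ denotes the wall fixed by $s \in \Daff$.

\subsection{Iwahori-Weyl groups} \label{SSiwahori}

Let $\Wt = \Waff \rtimes \Omega$ be a group acting on $\cV$ by affine maps, not necessarily faithfully, and extending the action of $\Waff$. Write $\bar v$ for the linear part of $v \in \Wt$, so that $\Lambda = \{ v : \bar v = 1 \}$. I assume only that
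\begin{itemize}
\item $\Omega$ stabilizes $\basealcove$, and so permutes $\Daff$ by conjugation, and
\item $\bar v \in \Wfin$ for every $v \in \Wt$.
\end{itemize}
Every Iwahori-Weyl group has these properties (see \cite{HR} or \S3 of \cite{Ros}), the second because $\Wt = \Lambda \rtimes \Wfin$. So does every quasi-Coxeter group in the sense of \cite{Ros}.

Put $\ell(x\tau) = \ell(x)$ for $x \in \Waff$ and $\tau \in \Omega$. For all $v \in \Wt$ and $s \in \Daff$:
\begin{itemize}
\item[\textbf{L1}] Each of $\ell(sv)$ and $\ell(vs)$ equals $\ell(v) \pm 1$.
\item[\textbf{L2}] If $v(\basealcove)$ and $\basealcove$ lie on the same side of $H_s$ then $\ell(sv) > \ell(v)$.
\end{itemize}
For $v \in \Waff$ these are standard (\S\S4.4--4.5 and \S5.2 of \cite{Hum}). They carry over to $v = x\tau$ because $v(\basealcove) = x(\basealcove)$, $sv = (sx)\tau$ and $vs = x(\tau s \tau^{-1})\tau$.

The following terminology is adapted from \cite{Ros}.

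\begin{defn}
The \emph{Lateral Class} of $w \in \Wt$ is the set of elements that can be reached from $w$ by zero or more steps $v \mapsto svs$ with $s \in \Daff$ and $\ell(svs) = \ell(v)$.
\end{defn}

A lateral class is \emph{finite}, since its elements have the same length and lie in the same coset of the normal subgroup $\Waff$.

\section{Basic Lemmas} \label{Slemmas}

Fix $i \in \{1, \ldots, k\}$ and put $\cA = \cA_i$. Since linear parts preserve the summands of $\cV$, the group $\Wt$ acts on $\cV$ coordinate by coordinate. In particular it acts on $\cA$ by affine maps.

Let $S \subset \Daff$ be the set of reflections in the walls of the simplex $\mathfrak{A}_i$, so that $|S| = \dim \cA + 1$. For $s \in S$, let $p_s$ be the vertex of $\mathfrak{A}_i$ opposite to the wall of $s$. Let $a_s$ be the corresponding barycentric coordinate, that is, the affine function on $\cA$ with $a_s(p_s) = 1$ and $a_s(p_t) = 0$ for $t \neq s$. Then $\sum_{s \in S} a_s = 1$.

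\begin{defn}
The \emph{Matrix} of $v \in \Wt$ has entries $m_{st}(v) = a_s(v(p_t))$ for $s, t \in S$.
\end{defn}

Every column of this matrix sums to $1$.

\begin{lemma} \label{Ltrace}
Let $v \in \Wt$.

If $\bar v$ acts non-trivially on $\cA$ then $\sum_{s \neq t} m_{st}(v) > 0$, the sum being over all ordered pairs of distinct elements of $S$.
\end{lemma}

\begin{proof}
Fix $r \in S$. The vectors $p_s - p_r$ with $s \neq r$ are a basis of $\cA$, and the coefficient of $p_s - p_r$ in $\bar v(p_s - p_r) = v(p_s) - v(p_r)$ is $m_{ss}(v) - m_{sr}(v)$. As column $r$ sums to $1$, this gives $\tr(\bar v|_{\cA}) = \sum_{s} m_{ss}(v) - 1$. All the entries together sum to $|S| = \dim \cA + 1$, so
\[
\sum_{s \neq t} m_{st}(v) = \dim \cA - \tr(\bar v|_{\cA}).
\]
The map $\bar v|_{\cA}$ has finite order and is not the identity. Its eigenvalues are therefore roots of unity, not all equal to $1$, and its trace is less than $\dim \cA$.
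\end{proof}

\begin{lemma} \label{Lsign}
Let $v \in \Wt$ and let $s, t \in S$ be distinct.
\begin{enumerate}
\item $m_{st}(svs) = -m_{st}(v)$.
\item If $m_{st}(v) > 0$ then $\ell(sv) > \ell(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\cA$, the element $s$ is the reflection in the hyperplane $a_s = 0$, which contains $p_t$. So $a_s \circ s = -a_s$ and $s(p_t) = p_t$, which proves (1). If $m_{st}(v) > 0$ then $a_s$ is positive at a vertex of $v(\mathfrak{A}_i)$. The alcove $v(\basealcove)$ therefore lies on the same side of $H_s$ as $\basealcove$, and (2) follows from \textbf{L2}.
\end{proof}

\section{Proof of Main Theorem} \label{Sproof}

\begin{proof}
Since $\bar w \neq 1$, it acts non-trivially on some $\cA_i$ with $i \geq 1$. Use this summand as $\cA$, and let $C$ be the lateral class of $w$, a finite set. The linear part of each $v \in C$ is conjugate to $\bar w$, so Lemma \ref{Ltrace} applies to $v$. Adding these inequalities over $C$ shows that there are distinct $s, t \in S$ with
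\[
\sum_{v \in C} m_{st}(v) > 0 .
\]
Conjugation by $s$ permutes the set $\{ v \in C : svs \in C \}$ and negates $m_{st}$, by Lemma \ref{Lsign}(1). This set therefore contributes $0$ to the sum. Hence there is $w' \in C$ with
\[
m_{st}(w') > 0 \qquad \text{and} \qquad sw's \notin C .
\]
The first condition gives $\ell(sw') > \ell(w')$ by Lemma \ref{Lsign}(2). The second gives $sw's \neq w'$ and $\ell(sw's) \neq \ell(w')$. By \textbf{L1}, it follows that $\ell(sw's) = \ell(w') + 2$, and then that $\ell(w's) > \ell(w')$. Finally, $s_1, \ldots, s_n$ exist because $w' \in C$.
\end{proof}

\begin{remark}
In \S7.3 of \cite{Ros} the theorem is also phrased for a pair of alcoves $\mathfrak{B}$ and $w(\mathfrak{B})$ with compatible markings, where $w \notin \Lambda$. To recover that form, write $\mathfrak{B} = x(\basealcove)$ with $x \in \Waff$ and apply the Main Theorem to $x^{-1} w x$. The required galleries are formed by the alcoves $x s_1 \cdots s_j(\basealcove)$ and by their images under $w$.
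\end{remark}

\section{Application to Hecke Algebras} \label{Shecke}

\begin{center}
\emph{This deduction is the one in \S8 of \cite{Ros}, which builds on \S3 of \cite{Hai}.}
\end{center}

Let $\Wt$ be an Iwahori-Weyl group. The Iwahori-Hecke algebra $\cH$ has a $\C$-basis $\cT_v$ indexed by $v \in \Wt$, and a parameter $q(s)$ for each $s \in \Daff$. The product $\cT_s \cT_v$ is $\cT_{sv}$ when $\ell(sv) > \ell(v)$ and is $(q(s)-1)\cT_v + q(s)\cT_{sv}$ otherwise. The rule for $\cT_v \cT_s$ is symmetric.

Let $z = \sum z_v \cT_v$ be central and suppose that $\ell(sv) > \ell(v)$. Comparing the coefficients of $\cT_{sv}$ in $\cT_s z$ and $z \cT_s$ gives
\begin{equation} \label{Ecenter}
z_v =
\begin{cases}
z_{svs} & \text{if } \ell(svs) = \ell(v), \\
q(s) z_{svs} - (q(s)-1) z_{sv} & \text{if } \ell(svs) > \ell(v).
\end{cases}
\end{equation}
If $\ell(svs) = \ell(v)$ and $\ell(sv) = \ell(vs)$ then $svs = v$. (For $v = x\tau$, this is the Lemma in \S7.2 of \cite{Hum}, applied to $s$, $x$ and $\tau s \tau^{-1}$.) So whenever $svs \neq v$ and $\ell(svs) = \ell(v)$, the first case of \eqref{Ecenter} applies either to $v$ or to $svs$. Thus $v \mapsto z_v$ is constant on lateral classes.

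\begin{proof}[Proof of Corollary]
Length is constant on each $\Wfin$-conjugacy class in $\Lambda$, so such a class lies in a single lateral class. It is therefore enough to show that an element $z \in Z_{L,\tau}$ whose coefficients vanish on $\Lambda$ is zero. Otherwise, choose $w$ of maximal length with $z_w \neq 0$. Then $w \notin \Lambda$. With $w'$ and $s$ as in \S\ref{Sproof}, the second case of \eqref{Ecenter} gives $z_w = z_{w'} = 0$, a contradiction.
\end{proof}

\section{An Example} \label{Sexample}

In type $\widetilde{A}_2$, with simple reflections $s_0, s_1, s_2$, take $w = s_1 s_2 s_1 s_0 s_1$. It has length $5$, and its conjugates by $s_0, s_1, s_2$ have lengths $5, 3, 5$. So no single conjugation lengthens it. The matrices of $w$ and of $w' = s_0 w s_0$ are
\[
\begin{pmatrix} 3 & 3 & 2 \\ -1 & -2 & -1 \\ -1 & 0 & 0 \end{pmatrix}
\qquad \text{and} \qquad
\begin{pmatrix} -2 & -3 & -2 \\ 0 & 1 & 1 \\ 3 & 3 & 2 \end{pmatrix}.
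\]
Both linear parts are reflections of the plane, and in both matrices the off-diagonal entries sum to $2$, as in the proof of Lemma \ref{Ltrace}. The positive off-diagonal entries of $w$, in the row of $s_0$, are cancelled by those of $w'$. The positive off-diagonal entries of $w'$ in the row of $s_2$ have no such partner in the lateral class, since $s_2 w' s_2$ has length $7$.

\begin{thebibliography}{Hum90}

\bibitem[Bou02]{Bou}
N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[Che25]{Che}
H. Chen, \emph{Centralizers in Hecke algebras of any Coxeter group}, preprint (2025), arXiv:2508.14473.

\bibitem[GP93]{GP}
M. Geck and G. Pfeiffer, \emph{On the irreducible characters of Hecke algebras}, Adv. Math. \textbf{102} (1993), 79--94.

\bibitem[Hai01]{Hai}
T. Haines, \emph{The combinatorics of Bernstein functions}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1251--1278.

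\bibitem[HR08]{HR}
T. Haines and M. Rapoport, \emph{On parahoric subgroups}, appendix to G. Pappas and M. Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219} (2008), 118--198.

\bibitem[HN14]{HN}
X. He and S. Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. \textbf{150} (2014), 1903--1927.

\bibitem[Hum90]{Hum}
J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[MR24]{MR}
T. Marquis and S. Raum, \emph{On the centre of Iwahori-Hecke algebras}, J. Algebra \textbf{656} (2024), 276--293. Numbering follows arXiv:2209.06610.

\bibitem[Ros16]{Ros}
S. Rostami, \emph{Conjugacy classes of non-translations in affine Weyl groups and applications to Hecke algebras}, Trans. Amer. Math. Soc. \textbf{368} (2016), 621--646. Numbering follows arXiv:1306.5255.

\end{thebibliography}

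\end{document}
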